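\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LAS}{\mathcal{LAS}}
\newcommand{\IGP}{\mathcal{IGP}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\Large The Large Average Submatrix Algorithm\\ for Submatrices of Growing Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
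We study the Large Average Submatrix ($\LAS$) algorithm, which searches an $n\times n$ matrix for a $k\times k$ submatrix with large average by optimizing the columns and the rows in turn. For i.i.d.\ standard Gaussian entries and constant $k$, Gamarnik and Li proved that the number of iterations is stochastically bounded and that the output has average $(1+o(1))\sqrt{2\log n/k}$ with high probability, which is a factor $\sqrt2$ below the optimum.

We extend this formula from constant $k$ to all $k=n^{o(1)}$. For $k\to\infty$ the error is $O(\sqrt{\log k/k})$, and the formula remains valid for the best of polynomially many restarts. We also show, for all $2\le k\le n$, that the expected number of iterations is at most a fixed polynomial in $k$, uniformly in $n$. The main tool is an encoding of slowly improving stretches of the algorithm. It also shows that $\LAS$ has polynomial smoothed complexity from every starting point.
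\end{abstract}

\section{Introduction}

Let $\bC$ be an $n\times n$ matrix with i.i.d.\ standard Gaussian entries. We are interested in algorithms that look for a $k\times k$ submatrix of $\bC$ with a large average entry. This is the null model for biclustering, and a standard method for that task is the $\LAS$ algorithm of Shabalin, Weigman, Perou and Nobel~\cite{SWPN}. Given $k$ rows, it selects the best $k$ columns for them, then the best $k$ rows for those columns, and so on until nothing changes. In practice it is restarted many times and the best output is kept.

Bhamidi, Dey and Nobel~\cite{BDN} showed that for $k=n^{o(1)}$ the largest average is $(1+o(1))2\sqrt{\log n/k}$ with high probability (w.h.p.). For constant $k$ they found that a typical fixed point of $\LAS$ has average only $(1+o(1))\sqrt{2\log n/k}$. The main theorem of Gamarnik and Li~\cite{GL} states that, again for constant $k$, the fixed point which $\LAS$ actually reaches has this average, and is reached after a stochastically bounded number of steps. The same paper introduced the Incremental Greedy Procedure ($\IGP$), which does better by a factor $4/3$ for large $k$. Bhamidi, Gamarnik and Gong~\cite{BGG} later established the performance of $\IGP$ for all growing $k=n^{o(1)}$ and proved that it is optimal among online algorithms.

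Thus the optimum and $\IGP$ are both understood for $k=n^{o(1)}$. For $\LAS$ the rigorous theory has remained confined to constant $k$, as Hegade and K{\i}z{\i}lda\u{g}~\cite{HK} point out. Beyond that range we know only of non-rigorous and numerical studies~\cite{EKPZ},\cite{Sto}. The method of~\cite{GL} lets $n$ grow with $k$ and the number of steps fixed, so that the best unused rows at different steps become asymptotically independent. This independence is lost for large $k$, since the sums of a row over two column sets that differ in one element have correlation $1-1/k$.

In this paper we prove that $\LAS$ produces the value $(1+o(1))\sqrt{2\log n/k}$ in the whole range $k=n^{o(1)}$. When $k$ grows, the probability of a deviation is smaller than every power of $n$, so polynomially many restarts do not help. We also prove that $\LAS$ stops after $k^{O(1)}$ steps, however $k$ and $n$ are related.

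We first show that during $T$ steps the average stays within $O(\sqrt{\log T/k})$ of $\sqrt{2\log(n/k)/k}$. Everything then depends on the number of steps. To reach $k=n^{o(1)}$ this way we need a polynomial bound: a bound such as $k^{O(\log k)}$ would only cover $\log k=o(\sqrt{\log n})$.

To obtain it we rule out long stretches in which every step gains very little. Here we follow the plan used in the smoothed analysis of local max-cut by Etscheid and R\"oglin~\cite{ER} and by Angel, Bubeck, Peres and Wei~\cite{ABPW}. A slow stretch forces many linear forms in the entries to be small, and one compares their rank with the number of possible stretches. As in~\cite{ABPW}, the coordinates that do not move are treated as an external field. Exchange moves are known to be harder to analyze than single flips; for the SWAP algorithm in graph bisection, the bound of~\cite{CGVY} is quasi-polynomial. Those works allow an arbitrary choice of improving move and take a union bound over sequences of moves. Our new ingredient uses the fact that $\LAS$ always makes the best move. We show that a slow stretch can be reconstructed from the values of some of its small forms together with a code of length $O(r\log N)$. Here $r$ is the rank of the forms and $N$ bounds the number of rows and columns involved. The stretch itself may be far longer than $r$.

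This gives a bound polynomial in $n$. To replace $n$ by $k$, we show that for large $n$ the algorithm only ever selects $k^{O(1)}$ rows and columns, and that the entries in which they meet retain enough randomness. Both facts are proved by translating a newly selected row or column in a direction which does not alter the past. This device is modeled on Ta-Shma's proof of the isolation lemma~\cite{TS} and is related to the gap estimates of Beier and V\"ocking~\cite{BV}.

The next section contains the formal statements. Section~\ref{sec:value} treats the value of the algorithm after a given number of steps, and Section~\ref{sec:slow} treats slow stretches. Section~\ref{sec:steps} bounds the number of steps and completes the proof of the main theorem. Open questions are collected in Section~\ref{sec:open}.

We use the following notation. We write $[m]=\{1,\ldots,m\}$, and $\Ave(A)$ for the average entry of a matrix $A$. For a vector $g$ and a set $S$ of coordinates, $g(S)=\sum_{w\in S}g(w)$, and $\one_S$ is the indicator vector of $S$. In any dimension, $\gamma$ is the standard Gaussian measure and $\vol$ is the Lebesgue measure. The word ``large'' applied to a parameter means larger than an absolute constant.

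\section{Main Results}\label{sec:results}

Rows and columns play symmetric roles, so we call both \emph{lines}. The rows form one \emph{side} and the columns form the other. For lines $v,w$ on opposite sides, $\bC_{vw}$ is the entry in which they meet.

\medskip
\noindent\textbf{The $\LAS$ algorithm}

\noindent\textbf{Input}: \emph{An $n\times n$ matrix $\bC$ and a set $S_0$ of $k$ rows.}

\noindent\textbf{Step $t\ge1$}: \emph{Give each line $v$ on the side opposite to $S_{t-1}$ the score $\sigma_t(v)=\sum_{w\in S_{t-1}}\bC_{vw}$. Let $S_t$ consist of the $k$ lines with the highest scores, and let $\bC_t$ be the submatrix spanned by $S_{t-1}$ and $S_t$.}

\noindent\textbf{Output}: \emph{$\bC_{T_{\LAS}}$, where $T_{\LAS}$ is the first $t\ge1$ with $S_{t+1}=S_{t-1}$.}
\medskip

Ties have probability zero and are ignored. We define $S_t$ for all $t$, so that $\bC_t=\bC_{T_{\LAS}}$ for $t\ge T_{\LAS}$. Unless stated otherwise, $\bC$ has i.i.d.\ standard Gaussian entries and $S_0$ is independent of $\bC$. The version in~\cite{GL} also fixes initial columns and stops at $\bC_1$ if these happen to equal $S_1$. Our proofs cover that convention as well.

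\begin{theorem}\label{thm:main}
There are absolute constants $K,c>0$ such that for all $2\le k\le n$ and all $T\ge k^K$,
\begin{align}
\pr\left(T_{\LAS}>T\right)&\le e^{-c\log^2T},\label{eq:time}\\
\pr\left(\Big|\Ave(\bC_{T_{\LAS}})-\sqrt{\frac{2\log n}{k}}\Big|>9\sqrt{\frac{\log T}{k}}\right)&\le e^{-c\log^2T}+2T^{-k}.\label{eq:value}
\end{align}
\end{theorem}

For constant $k\ge2$ this contains Theorem~2.1 of~\cite{GL}. The error term there is required to grow at least like $\log\log n$, while here the error is stochastically bounded. The consequences for growing $k$ are as follows.

\begin{coro}\label{cor:main}
Let $2\le k=k(n)\le n$.
\begin{enumerate}
\item[(a)] $\E[T_{\LAS}]\le k^K+O(1)$, uniformly in $n$.
\item[(b)] If $k=n^{o(1)}$, then w.h.p.\ $\Ave(\bC_{T_{\LAS}})=(1+o(1))\sqrt{2\log n/k}$. If also $k\to\infty$, the additive error is $O(\sqrt{\log k/k})$ w.h.p.
\item[(c)] Suppose $k=n^{o(1)}$ and $k\to\infty$, and run $\LAS$ from $n^{O(1)}$ initial sets chosen independently of $\bC$. Then w.h.p.\ all the outputs have average $(1+o(1))\sqrt{2\log n/k}$.
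\end{enumerate}
\end{coro}

\begin{proof}
Integrating (\ref{eq:time}) gives (a). Taking $T=k^K$ in (\ref{eq:value}) gives the second claim of (b). Now fix $\delta>0$ and take $T=n^\delta$. The relative error exceeds $9\sqrt{\delta/2}$ with probability at most $e^{-c\delta^2\log^2n}+2n^{-\delta k}$. This tends to zero, which gives the first claim of (b). When $k\to\infty$ it is smaller than every power of $n$, and a union bound gives (c).
\end{proof}

The assumption $k\to\infty$ in (c) is necessary, because trying all $\binom nk$ initial sets finds the optimum. The constant $K$ produced by our proof is very large, and we have not tried to reduce it.

We will deduce (\ref{eq:value}) from (\ref{eq:time}) and the following estimate, which is informative for all $k=o(n)$.

\begin{theorem}\label{thm:path}
Let $1\le k\le n$ and let $T$ be a large integer. With probability at least $1-2T^{-k}$,
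\begin{align*}
\max_{1\le t\le T}\Big|\Ave(\bC_t)-\sqrt{\frac{2\log(n/k)}{k}}\Big|\le7\sqrt{\frac{\log T}{k}}.
\end{align*}
\end{theorem}

Our last result does not need Gaussian entries, and it allows the initial set to depend on the matrix.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $K$ with the following property. Let $n\ge2$, and let $\bC$ have independent entries in $[-1,1]$ with densities bounded by $\phi$. With probability at least $1-1/n$, we have $T_{\LAS}\le\phi n^K$ simultaneously for all $k$ and all $S_0$.
\end{theorem}

\section{The Value of $\LAS$ after $T$ Steps}\label{sec:value}

\subsection{Preliminary results}

The \emph{pool} at time $t$ is $P_t=S_0\cup\cdots\cup S_t$. The lines of $D_t=S_t\setminus P_{t-1}$ \emph{arrive} at time $t$, and the lines of $S_0$ arrive at time $0$. Let $\cF_t$ be the $\sigma$-field generated by $S_0,\ldots,S_t$ and by the entries both of whose lines are in $P_t$. The threshold $\tau_t=\min_{v\in S_t}\sigma_t(v)$ is $\cF_t$-measurable.

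Let $O_t$ be the set of lines of $P_{t-1}$ on the side of $S_{t-1}$. A \emph{candidate} at time $t$ is a line $v\notin P_{t-1}$ on the other side. For a candidate we write $g_v=(\bC_{vw})_{w\in O_t}$, so that $\sigma_t(v)=g_v(S_{t-1})$. The following observation is also the starting point of the conditioning argument in~\cite{GL}.

\begin{lemma}\label{lem:cond}
Given $\cF_{t-1}$, the vectors $g_v$ of the candidates at time $t$ are independent, and each has law $\gamma$ conditioned on
\begin{align*}
\Pi_t=\{g:\ g(S_{u-1})<\tau_u\ \text{ for all }1\le u<t\text{ with }u\equiv t \ (\mathrm{mod}\ 2)\}.
\end{align*}
\end{lemma}

\begin{proof}
Fix sets $S_0,\ldots,S_{t-1}$ and values of the entries within their union $P_{t-1}$. The algorithm produces these sets exactly when two things hold. First, each $S_u$ has the highest scores within $P_{t-1}$, which is a condition on the fixed entries. Second, each line outside $P_{t-1}$ scores below $\tau_u$ at every step $u<t$ at which it is scored. The conditions of the second kind involve disjoint sets of entries for different lines, and for a candidate $v$ the condition is $g_v\in\Pi_t$.
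\end{proof}

In the rest of this subsection $T\ge4$ is an integer and $n\ge2kT^2$. With $\zeta$ a standard normal variable, define $p\le1/2$, $\beta\ge0$ and $\mu\ge0$ by
\begin{align}\label{eq:mu}
p=\frac{kT^2}{n},\qquad \pr(\zeta\ge\beta)=p,\qquad \mu=\frac{\beta}{\sqrt k}.
\end{align}
Let $\kappa_t=1-\gamma(\Pi_t)$. Then $\kappa_1=\kappa_2=0$ and
\begin{align}\label{eq:kappa}
\kappa_{t+2}-\kappa_t=\gamma\left(\Pi_t\cap\{g(S_{t-1})\ge\tau_t\}\right).
\end{align}
Let $\cA_t\in\cF_t$ be the event that $\kappa_{u+2}-\kappa_u\le p/T$ for all $1\le u\le t$. For $t\le T$, on $\cA_t$ we have $\kappa_u\le p$ for all $u\le t+2$. The half-space $\{g(S_{u-1})\ge\tau_u\}$ has measure at most $\kappa_{u+2}$, and so
\begin{align}\label{eq:tau}
\tau_u\ge\beta\sqrt k\quad\text{ on }\cA_t,\text{ for all }1\le u\le t\le T.
\end{align}

\begin{lemma}\label{lem:A}
$\pr(\cA_T^c)\le Te^{-kT/16}$.
\end{lemma}

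\begin{proof}
Let $t\le T$, condition on $\cF_{t-1}$, and assume $\cA_{t-1}$. Since $\gamma(\Pi_t)\ge1/2$, there is $x$ with $\gamma(\Pi_t\cap\{g(S_{t-1})\ge x\})=p/T$. There are at least $n-kT\ge n/2$ candidates. By Lemma~\ref{lem:cond}, the number of them with score at least $x$ is binomial with mean at least $kT/2\ge2k$. By the Chernoff bound, it is less than $k$ with probability at most $e^{-kT/16}$. Otherwise $\tau_t\ge x$, and $\cA_t$ holds by (\ref{eq:kappa}).
\end{proof}

For a candidate $v$ at time $t$, define the centered vector
\begin{align}\label{eq:z}
z_v=g_v-\mu\one_{S_{t-1}}.
\end{align}

\begin{lemma}\label{lem:mgf}
Let $t\le T$ and let $a\in\R^{O_t}$ be $\cF_{t-1}$-measurable. On $\cA_{t-1}$, every candidate $v$ satisfies
\begin{align*}
\E\left[\one\{\sigma_t(v)\ge\beta\sqrt k\}\,e^{\langle a,z_v\rangle}\,\Big|\,\cF_{t-1}\right]\le4p\,e^{\|a\|_2^2/2}.
\end{align*}
\end{lemma}

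\begin{proof}
Since $\gamma(\Pi_t)\ge1/2$, replacing the law of $g_v$ by $\gamma$ costs at most a factor $2$. Under $\gamma$ the event $\sigma_t(v)\ge\beta\sqrt k$ has probability $p$. Condition on it. The component of $z_v$ orthogonal to $\one_{S_{t-1}}$ is standard Gaussian. The component along $\one_{S_{t-1}}/\sqrt k$ is independent of it and has density proportional to $e^{-\beta x-x^2/2}$ on $x\ge0$, so it is stochastically dominated by $|\zeta|$. The claim follows from $\E e^{|b\zeta|}\le2e^{b^2/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

Suppose first that $n<2kT^2$. There are at most $(en/k)^{2k}\le T^{6k}$ submatrices of size $k\times k$. The average of each exceeds $4\sqrt{\log T/k}$ in absolute value with probability at most $2T^{-8k}$. Since $\sqrt{2\log(n/k)}\le3\sqrt{\log T}$, a union bound proves the theorem.

Now let $n\ge2kT^2$. Every entry within the pool is of the form $g_v(w)$, with $v\in D_t$ and $w\in O_t$, in exactly one way: $v$ is the later of its two lines. Call $z_v(w)$ its centered value. For a subset $H$ of the pool, let $\ell(H)$ be the number of entries with both lines in $H$, and let $Z(H)$ be the sum of their centered values. Put $\lambda=4\sqrt{\log T/k}$ and
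\begin{align*}
Y(H)=T^{-3|H|}e^{\lambda Z(H)-\lambda^2\ell(H)/2},\qquad Y_t=\sum_{H\subset P_t}Y(H).
\end{align*}
Then $Y_0=(1+T^{-3})^k\le e^k$. A subset of $P_t$ is the union of a subset of $P_{t-1}$ and a subset of $D_t$. By (\ref{eq:tau}), on $\cA_t$ we therefore have
\begin{align*}
Y_t\le\sum_{H\subset P_{t-1}}Y(H)\prod_v\left(1+T^{-3}\one\{\sigma_t(v)\ge\beta\sqrt k\}\,e^{\lambda z_v(H\cap O_t)-\lambda^2|H\cap O_t|/2}\right),
\end{align*}
where $v$ ranges over the candidates at time $t$. By Lemmas~\ref{lem:cond} and~\ref{lem:mgf}, on $\cA_{t-1}$ each product has conditional expectation at most $(1+4pT^{-3})^n\le e^{4k/T}$. Hence $\E[Y_T\one_{\cA_T}]\le e^{5k}\le T^k$. By Markov's inequality and Lemma~\ref{lem:A}, with probability at least $1-2T^{-k}$ the event $\cA_T$ holds and $Y_T\le T^{2k}$.

Assume this, and take $H=S_{t-1}\cup S_t$ with $t\le T$. The bound $Y(H)\le T^{2k}$ reads $\lambda Z(H)\le\lambda^2k^2/2+8k\log T$, that is, $Z(H)\le4k^{3/2}\sqrt{\log T}$. Each entry exceeds its centered value by at most $\mu$. Together with (\ref{eq:tau}) this gives
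\begin{align*}
\mu\le\Ave(\bC_t)\le\mu+4\sqrt{\log T/k}.
\end{align*}
Finally, $e^{-(\beta+2)^2/2}\le p\le e^{-\beta^2/2}$, and so $0\le\sqrt{2\log(n/k)}-\beta\le2+2\sqrt{\log T}$. \qed

\section{Analysis of Slow Runs}\label{sec:slow}

Nothing in this section depends on the entries being Gaussian.

\subsection{Bad matrices. Proof of Theorem~\ref{thm:smooth}}

Let $V_t$ be the sum of the entries of $\bC_t$. The \emph{gain} of step $t\ge2$ is
\begin{align*}
\Delta_t=V_t-V_{t-1}=\sigma_t(S_t)-\sigma_t(S_{t-2}).
\end{align*}
It is positive for $t\le T_{\LAS}$ and zero afterwards. Step $t$ is \emph{$\epsilon$-slow} if $0<\Delta_t\le\epsilon$. Since $V_{t+1}$ is determined by $S_t$, the sets among $S_0,\ldots,S_{T_{\LAS}}$ on either side are pairwise distinct. We now isolate this combinatorial structure.

A \emph{run} of length $m\ge2$ is a sequence $X_{-1},X_0,\ldots,X_m$ of sets, alternately of rows and of columns, such that the sets on each side have equal cardinalities and are pairwise distinct. Step $t\in[m]$ replaces $X_{t-2}$ by $X_t$, and the lines of $X_{t-2}\triangle X_t$ \emph{move} at this step. Two or more consecutive steps form a \emph{subrun}. A line is \emph{active} if it moves at some step, and \emph{frequent} if it moves at $q=2^{33}$ or more steps. A run is \emph{busy} if at least half of its active lines are frequent. Deleting the inactive lines from all the sets leaves a run. In particular, a run with $s$ active lines has $s\ge4$ and $m\le2^s$.

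Consider a run on the lines of a matrix $A$, and let $h$ assign a real number to each line. We call $h$ the \emph{field}. A \emph{comparison} is a linear form in $(A,h)$ of the type
\begin{align*}
f_{t,v,w}(A,h)=h_v-h_w+\sum_{u\in X_{t-1}}(A_{vu}-A_{wu}),
\end{align*}
where $t\in[m]$, $v\in X_t$, and $w\notin X_t$ is on the same side as $v$. It is an \emph{exchange} if in addition $v\notin X_{t-2}$ and $w\in X_{t-2}$.

\begin{definition}
A matrix $A$ is \emph{$(N,\epsilon)$-bad} if there are a field $h$ and a busy run of length at most $N^{91}$ on the lines of $A$, with every line active, such that all comparisons are positive and all exchanges are at most $\epsilon$.
\end{definition}

\begin{lemma}\label{lem:window}
Let $N\ge2$ be an integer. Suppose $\LAS$ makes $N^{91}$ consecutive $\epsilon$-slow steps, during which at most $N$ lines move. Then some $s\ge\log_2N$ of these lines span an $(N,\epsilon)$-bad submatrix.
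\end{lemma}

\begin{proof}
The given steps form a run. Choose a shortest subrun whose length $m$ and number of active lines $s$ satisfy $m\ge Ns^{90}$. The whole run qualifies, so such a subrun exists, and $2^s\ge m\ge N$.

Suppose it is not busy. Its infrequent lines make at most $qs$ moves in total. It contains $4q$ subruns with disjoint steps, each of length $\lfloor m/(4q)\rfloor\ge m/(8q)\ge2$. One of them contains at most $s/4$ of those moves, and so has at most $s/2+s/4$ active lines. Since $8q=2^{36}\le(4/3)^{90}$, its length is at least $N(3s/4)^{90}$. This contradicts minimality.

Now restrict the busy subrun to its active lines, and let $A$ be the submatrix they span. Let $h_v$ be the contribution of the inactive lines to the score of $v$, which is constant throughout the subrun. Each comparison is then the score of a selected line minus that of an unselected one, so it is positive. Each exchange is the gain from swapping a single pair, so it is at most the gain of its step.
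\end{proof}

A linear form in the entries of a matrix is \emph{balanced} if its coefficients are integers that sum to zero along every line. A finite measure $\nu$ on matrices of a given size is \emph{$\phi$-spread} if
\begin{align*}
\nu\{A:\ L(A)\in Q\}\le\phi^d\vol(Q)
\end{align*}
for every $d\ge1$, every $d$-tuple $L$ of linearly independent balanced forms, and every Borel set $Q\subset\R^d$. The following proposition is the central estimate of the paper.

\begin{prop}\label{prop:bad}
Let $N\ge11$ be an integer, and let $\nu$ be a $\phi$-spread measure on matrices with $s\le N$ lines in total. If $\phi\epsilon\le N^{-300}$, then the set of $(N,\epsilon)$-bad matrices has $\nu$-measure at most $N^{-7s}$.
\end{prop}

Before proving it we derive Theorem~\ref{thm:smooth}. We use a standard fact.

\begin{lemma}\label{lem:density}
If $x$ has independent coordinates with densities at most $\phi$, and $\Lambda$ is an integer matrix with $d$ linearly independent rows, then $\Lambda x$ has density at most $\phi^d$.
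\end{lemma}

\begin{proof}
Choose a nonzero $d\times d$ minor of $\Lambda$ and condition on the coordinates of $x$ outside it. The minor has absolute value at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $N=6n$ and $\epsilon=N^{-300}/\phi$. By Lemma~\ref{lem:density}, the law of every submatrix is $\phi$-spread. Hence a bad submatrix exists with probability at most $\sum_{s\ge4}N^sN^{-7s}\le1/n$. If there is none, then by Lemma~\ref{lem:window} no execution of $\LAS$ has $N^{91}$ consecutive $\epsilon$-slow steps. At most $2n^2/\epsilon$ steps gain more than $\epsilon$. So $T_{\LAS}\le(2n^2/\epsilon+1)N^{91}$. Since $\phi\ge1/2$, the theorem follows.
\end{proof}

\subsection{Encoding a slow run. Proof of Proposition~\ref{prop:bad}}

The field has $s$ free parameters. We first show that a busy run imposes many more constraints than that.

\begin{lemma}\label{lem:rank}
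The exchanges of a busy run with $s$ active lines span a space of dimension at least $2s$.
\end{lemma}

\begin{proof}
One side, say the rows, has at least $s/4$ frequent lines. For each frequent row $v$ and each step at which it moves, choose a \emph{partner}: a row that moves in the opposite direction at that step. Let $\Gamma$ be a uniformly random set of rows. Call $v$ \emph{good} if $v\in\Gamma$ and its partner is outside $\Gamma$ for at least half of its moves. By symmetry this has probability at least $1/4$. So we can fix $\Gamma$ with at least $s/16$ good rows.

Project each form onto the coefficients of the entries of $A$ in the rows of $\Gamma$. If a good row $v$ moves at step $t$ with a partner outside $\Gamma$, their exchange projects to $\pm\sum_{u\in X_{t-1}}A_{vu}$. For each good row this yields at least $q/2=2^{32}$ distinct sets $X_{t-1}$. Their indicator vectors span at least $32$ dimensions, because a $d$-dimensional subspace projects injectively onto some $d$ coordinates and so contains at most $2^d$ zero-one vectors. Different good rows involve disjoint entries. Hence the dimension is at least $32\cdot s/16=2s$.
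\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Fix $0<\theta<\epsilon$ and strengthen the conditions in the definition of a bad matrix to
\begin{align}\label{eq:feasible}
\text{every comparison is at least }\theta,\qquad\text{every exchange is at most }\epsilon.
\end{align}
It suffices to prove the bound for this smaller set of matrices and let $\theta\downarrow0$. Let $A$ be such a matrix and $\omega$ a corresponding run. We will attach a short code to $(A,\omega)$, and then bound the total measure of the matrices with a given code.

\medskip\noindent\emph{Step 1: choice of the field.}
Call a comparison \emph{tight} if it equals $\theta$, or if it is an exchange and equals $\epsilon$. Join lines $v,w$ by an edge when some $f_{t,v,w}$ is tight. Among the fields satisfying (\ref{eq:feasible}), choose $h$ for which this graph has the fewest components.

We claim that each side is then connected. The comparisons of a single step form a complete bipartite graph, with both parts nonempty, on the side which moves. So if a component is not a whole side, some comparison joins it to another component. Add a constant to $h$ on the component, in the direction that decreases this comparison, until a new constraint in (\ref{eq:feasible}) becomes tight. All previously tight comparisons remain tight, so the number of components drops. This proves the claim.

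Choose $s-2$ tight comparisons $\psi_a$ whose pairs $(v,w)$ form a spanning tree on each side. We call them the \emph{tree forms}, denote their values by $\theta_a\in\{\theta,\epsilon\}$, and let $U$ be their span.

The vector of coefficients of $h$ in $\psi_a$ is $u_a=\one_{\{v\}}-\one_{\{w\}}$. These vectors are a basis for the vectors that sum to zero on each side. So $\dim U=s-2$, and for any linear combination $f$ of comparisons the coefficient vector of $h$ has a unique expansion $\sum_a\lambda_a(f)u_a$. In particular,
\begin{align}\label{eq:U}
f\in U\quad\text{if and only if}\quad f=\sum_a\lambda_a(f)\psi_a .
\end{align}
In that case $f(A,h)=\sum_a\lambda_a(f)\theta_a$.

\medskip\noindent\emph{Step 2: a basis of small forms.}
Let $W$ be the span of the tree forms and the exchanges, and let $r=\dim W$. List these forms in order of their step $t$, and keep each one that is not in the span of those before it. This gives a basis $f_1,\ldots,f_r$ of $W$. Let $W_j$ be the span of $f_1,\ldots,f_j$, and call $f_j$ \emph{free} if $f_j\notin W_{j-1}+U$. The free forms are a basis of $W$ modulo $U$, so their number is $d=r-s+2$. By Lemma~\ref{lem:rank},
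\begin{align}\label{eq:d}
d\ge r/2\ge s.
\end{align}
Let $\xi\in[0,\epsilon]^d$ be the vector of values of the free forms at $(A,h)$.

\medskip\noindent\emph{Step 3: a short description of $U$ within $W$.}
The tree forms involve the sets $X_{t-1}$, which are too expensive to record. We show that membership in $U$ can nevertheless be tested cheaply for elements of $W$.

On each side, complete the vectors $u_a$ to a basis by adding the indicator vector of the first line, which we call the root, and put $\lambda_a=0$ for this extra index. In this basis every zero-one vector has integer coordinates in $[-s,s]$. Indeed, the root coordinate is the number of ones, and the coordinate of an edge is, up to sign, the number of ones in the subtree which that edge separates from the root.

Let $a$ index the row basis and $b$ the column basis. Expand the matrix of coefficients of $A$ in a form $f$ as $\sum_{a,b}\rho_{ab}(f)u_au_b^T$. For a row tree form $\psi_a$ this matrix is $u_a\one_X^T$, and for a column tree form $\psi_b$ it is $\one_{X}u_b^T$, in each case for some set $X$ of the run. By (\ref{eq:U}), there are therefore integers $\alpha_{ab},\alpha'_{ab}\in[-s,s]$ such that $f\in W$ belongs to $U$ exactly when
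\begin{align}\label{eq:test}
\rho_{ab}(f)=\alpha_{ab}\lambda_a(f)+\alpha'_{ab}\lambda_b(f)\qquad\text{for all }a,b.
\end{align}
Since $U$ has codimension $d$ in $W$, some $d$ of these equations already define $U$ within $W$. Choose them and call them the \emph{tests}. The functionals $\rho_{ab}$ and $\lambda_a$ depend only on the two oriented trees. So, given the trees, a test is specified by the four numbers $a,b,\alpha_{ab},\alpha'_{ab}$.

The \emph{code} $\chi$ consists of the following data:
\begin{enumerate}
\item[(i)] the length $m$, the side of $X_0$, and the sets $X_{-1},X_0$;
\item[(ii)] the triple $(t,v,w)$ and the value $\theta_a$ of each tree form;
\item[(iii)] the triple $(t,v,w)$ of each $f_j$, and whether it is free;
\item[(iv)] the $d$ tests.
\end{enumerate}
Items (i) and (ii) have at most $N^{91}2^{s+1}(2N^{93})^{s-2}\le N^{94s}$ possible values. Item (iii) has at most $N^{94r}$, and item (iv) at most $(s^2(2s+1)^2)^d\le N^{5r}$. By (\ref{eq:d}), there are at most $N^{146r}\le N^{292d}$ codes with a given $d$.

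\medskip\noindent\emph{Step 4: $\chi$ and $\xi$ determine the run.}
Suppose we have recovered $X_{-1},\ldots,X_{t-1}$, together with the basis forms belonging to steps before $t$ and their values. For $t=1$ this is item (i). Since $X_{t-1}$ is known, item (iii) identifies the basis forms of step $t$. We compute their values in order.

If $f_j$ is free, its value is a coordinate of $\xi$. Otherwise there is $f'\in W_{j-1}$ such that $f_j-f'$ passes the tests, and we can find one by linear algebra. As $f_j-f'\in W$, it follows that $f_j-f'\in U$. Hence
\begin{align*}
f_j(A,h)=f'(A,h)+\sum_a\lambda_a(f_j-f')\theta_a,
\end{align*}
and the right-hand side is known. We thus know the span $W^{(t)}$ of the basis forms of steps up to $t$, and the value of each of its elements.

For a set $X$ of the same side and cardinality as $X_{t-2}$, consider the form
\begin{align*}
F_X=\sum_v\big(\one_X(v)-\one_{X_{t-2}}(v)\big)\Big(h_v+\sum_{u\in X_{t-1}}A_{vu}\Big).
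\end{align*}
All comparisons are positive, so $X_t$ is the unique maximizer of $F_X(A,h)$. Moreover $F_{X_t}$ is a sum of exchanges of step $t$, so it lies in $W^{(t)}$. Therefore $X_t$ is the unique maximizer among those $X$ with $F_X\in W^{(t)}$, and for those $X$ the value is known. This recovers $X_t$.

\medskip\noindent\emph{Step 5: the volume bound.}
Consider a pair $(\chi,\omega)$ that arises in the construction above. Let $Q_{\chi,\omega}\subset[0,\epsilon]^d$ be the polytope of all vectors $\xi$ obtained from pairs $(A,h)$ that satisfy (\ref{eq:feasible}) for $\omega$, with each tree form $\psi_a$ equal to $\theta_a$. Step 4 used no other property of $(A,h)$. Hence, for fixed $\chi$, the sets $Q_{\chi,\omega}$ are pairwise disjoint.

For each free form put $L_j=f_j-\sum_a\lambda_a(f_j)\psi_a$. These $d$ forms do not involve $h$, and they are linearly independent because the free forms are independent modulo $U$. Their coefficients are integers, since $\lambda_a(f_j)\in\{0,\pm1\}$. They are also balanced. To see this, add $1$ to all entries of a line $v$, and subtract from $h_v$ the common cardinality of the sets on the opposite side. No comparison changes, so $L_j$ does not change.

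A matrix $A$ with code $\chi$ and run $\omega$ has $(L_j(A))_j$ in a fixed translate of $Q_{\chi,\omega}$. The measure of the bad matrices is therefore at most
\begin{align*}
\sum_\chi\sum_\omega\phi^{d}\vol(Q_{\chi,\omega})\le\sum_\chi(\phi\epsilon)^{d}\le\sum_{d\ge s}N^{292d}N^{-300d}\le N^{-7s},
\end{align*}
where $d=d(\chi)$ in the first two sums.
\end{proof}

\section{Bounding the Number of Steps of $\LAS$}\label{sec:steps}

We return to the Gaussian matrix, with $k\ge2$. A union bound over all submatrices, as in the proof of Theorem~\ref{thm:smooth}, costs a factor $n$ per line. We will instead apply Proposition~\ref{prop:bad} to submatrices of the pool.

\subsection{Translations that preserve the history}

Fix $\mu\ge0$ and $B\ge1$, to be chosen later, and define $z_v$ by (\ref{eq:z}). A line $v\in D_t$ is \emph{regular} if
\begin{align}\label{eq:regular}
\|z_v\|_\infty\le B\qquad\text{and}\qquad|z_v(O_t\setminus S_{t-1})|\le B\sqrt{|O_t|}.
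\end{align}
The lines of $S_0$ are regular by convention. Let $\cR_T$ be the event that all lines of $P_T$ are regular. On this event the entries of $\bC_T$ are at most $\mu+B$ and those of $\bC_1$ are at least $\mu-B$, so
\begin{align}\label{eq:total}
V_T-V_1\le2k^2B\qquad\text{on }\cR_T.
\end{align}

Let $\cG_t$ be generated by $\cF_{t-1}$ and $S_t$. It reveals which lines arrive at time $t$, but not their entries. Call $y\in\R^{O_t}$ \emph{admissible} if $y(S_{t-1})=0$ and $y(w')\le y(w)$ whenever $w\in S_{t-1}$ and $w'\in O_t\setminus S_{t-1}$.

\begin{lemma}\label{lem:shift}
Let $y=(y_v)_{v\in D_t}$ be $\cG_t$-measurable admissible vectors. Adding $y_v$ to $g_v$ for each $v\in D_t$ leaves $S_0,\ldots,S_t$ unchanged. Furthermore, if $\cE$ is an event on which
\begin{align}\label{eq:cost}
\sum_{v\in D_t}\left(\langle y_v,z_v\rangle+\|y_v\|_2^2/2\right)\le1,
\end{align}
and $\cE+y$ is its image under this translation, then $\pr(\cE\,|\,\cG_t)\le e\,\pr(\cE+y\,|\,\cG_t)$.
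\end{lemma}

\begin{proof}
An admissible vector has a nonpositive sum over every $k$-subset of $O_t$. So the scores of $v\in D_t$ at earlier steps, when it was not selected, do not increase, and its score at step $t$ is unchanged. No other score up to step $t$ involves $g_v$, because $v\notin P_{t-1}$. This proves the first claim.

Given $\cG_t$, the entries not within $P_{t-1}$ have law $\gamma$ conditioned on the set of values that produce $S_0,\ldots,S_t$. The translation maps this set into itself. Since $\langle y_v,g_v\rangle=\langle y_v,z_v\rangle$, on $\cE$ it multiplies the Gaussian density by at least $1/e$.
\end{proof}

\subsection{The size of the pool}

We show that each arrival has a fair chance of being followed either by a sizeable gain or by termination.

\begin{prop}\label{prop:pool}
Let $N$ be large, $2\le k\le N^{1/20}$ and $B=N^{1/8}$. For every $T\ge1$,
\begin{align*}
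\pr\left(\cR_T,\ |P_{T-1}|>N\right)\le2e^{-N/(192k^2)}.
\end{align*}
\end{prop}

\begin{proof}
Let $\eta=1/(4B\sqrt N)$. Call $t\ge1$ a \emph{growth time} if $D_t\ne\emptyset$ and $|P_{t-1}|\le N$. This event belongs to $\cG_t$. Let $v$ be the line of $D_t$ with the smallest index, and call the growth time \emph{idle} if $v$ is regular and step $t+1$ is $\eta$-slow. We claim that at every growth time
\begin{align}\label{eq:idle}
\pr(t\text{ is not idle}\,|\,\cG_t)\ge\frac1{6k}.
\end{align}

We use $k+1$ admissible translations of $g_v$. The vector $y^0$ equals $-\eta$ on $O_t\setminus S_{t-1}$ and $0$ on $S_{t-1}$. For $w\in S_{t-1}$, the vector $y^w$ equals $-\eta$ on $O_t\setminus S_{t-1}$ and at $w$, and equals $\eta/(k-1)$ on the rest of $S_{t-1}$. If $v$ is regular, then for each of them the left side of (\ref{eq:cost}) is at most $\eta(B\sqrt N+2B)+\eta^2N/2\le1$. Since $v\in S_t$, translating $g_v$ by $y$ adds $y(u)$ to $\sigma_{t+1}(u)$ for $u\in O_t$, and changes no other score at step $t+1$.

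Suppose $t$ is idle, and let $w$ minimize $\sigma_{t+1}$ over $S_{t-1}$. Since $\Delta_{t+1}\le\eta$, every line outside $S_{t-1}$ has score at most $\sigma_{t+1}(w)+\eta$. There are two cases.
\begin{itemize}
\item No line outside $O_t$ has a higher score than $w$. After translation by $y^0$, no line outside $S_{t-1}$ does, and so $\Delta_{t+1}=0$.
\item Some line outside $O_t$ has a higher score than $w$. After translation by $y^w$, its advantage exceeds $\eta$, and so $\Delta_{t+1}>\eta$.
\end{itemize}
Thus the event that $t$ is idle splits into $k+1$ parts, each of which is mapped into the complementary event by one of the translations. By Lemma~\ref{lem:shift}, its conditional probability is at most $e(k+1)$ times that of its complement. As $e(k+1)+1\le6k$, we obtain (\ref{eq:idle}).

Whether $t$ is idle is determined by $\cF_{t+1}\subset\cG_{t+2}$. Fix a parity and consider the first $j=\lceil N/(4k)\rceil$ growth times of that parity, counting any that never occur as not idle. By (\ref{eq:idle}), the number that are not idle stochastically dominates a binomial variable with parameters $j$ and $1/(6k)$. By the Chernoff bound, it is at most $N/(48k^2)$ with probability at most $e^{-N/(192k^2)}$.

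Now assume $\cR_T$ and $|P_{T-1}|>N$. There are at least $(N-k)/k\ge N/(2k)$ growth times before $T$, so at least $j$ of them have the same parity. At most one growth time has $\Delta_{t+1}=0$, since no line arrives afterwards. By (\ref{eq:total}), at most $2k^2B/\eta=8k^2N^{3/4}$ of the times $t<T$ have $\Delta_{t+1}>\eta$. So at most $1+8k^2N^{3/4}\le N/(48k^2)$ of these growth times are not idle. A union bound over the two parities completes the proof.
\end{proof}

\subsection{Conditional distribution of the pool entries}

The pool is selected using its own entries, so these entries are neither independent nor Gaussian. We show that they are nevertheless spread, with a constant that does not depend on $n$ or on the number of steps taken.

\begin{prop}\label{prop:nobad}
Let $N\ge11$ be an integer and $1\le B\le N$. The following event has probability at most $N^{-\log_2N}$: for some $t$, the event $\cR_t$ holds, $|P_t|\le N$, and some $s\ge\log_2N$ lines of $P_t$ span an $(N,N^{-304})$-bad submatrix.
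\end{prop}

\begin{proof}
Number the lines of the pool in order of arrival, breaking ties by index. A \emph{pattern} $\pi$ of size $s$ consists of $s$ numbers from $[N]$, a side for each, and a division of their increasing list into consecutive groups. There are at most $(4N)^s\le N^{2s}$ patterns. Let $\cE_\pi$ be the event that:
\begin{itemize}
\item lines with these numbers exist, are regular, and lie on the prescribed sides;
\item two of them arrive at the same time exactly when they are in the same group;
\item $|P_t|\le N$ at each of their arrival times $t$.
\end{itemize}
Let $A$ be the submatrix they span, indexed by their numbers, and let $\nu_\pi=\pr(\cE_\pi,\ A\in\cdot\,)$. We will show that $\nu_\pi$ is $N^4$-spread. Proposition~\ref{prop:bad} then bounds the required probability by $\sum_{s\ge\log_2N}N^{2s}N^{-7s}\le N^{-\log_2N}$.

Let $L$ be a $d$-tuple of linearly independent balanced forms in $A$. Assign each entry of $A$ to the group of the later of its two lines. Invertible integer row operations on $L$ preserve balance and preserve volume in $\R^d$. Using them to reach echelon form, we may assume that $L=(L^{(1)},L^{(2)},\ldots)$, where the $d_i$ forms in $L^{(i)}$ involve only entries assigned to groups $1,\ldots,i$, and their restrictions to the entries assigned to group $i$ are linearly independent.

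Take $i$ with $d_i\ge1$. Condition on $\cG_t$, on the event that group $i$ arrives at time $t$ on its prescribed side, that the earlier groups have arrived earlier as prescribed, and that $|P_t|\le N$. The values of $L^{(1)},\ldots,L^{(i-1)}$ and the regularity of the earlier groups are then determined. We claim that for every Borel set $Q\subset\R^{d_i}$,
\begin{align}\label{eq:block}
\pr\left(\text{the lines of group }i\text{ are regular},\ L^{(i)}(A)\in Q\,\big|\,\cG_t\right)\le N^{4d_i}\vol(Q).
\end{align}
Integrating out the groups from the last to the first, (\ref{eq:block}) shows that $L(A)$ has density at most $N^{4d}$ under $\nu_\pi$, as required.

To prove (\ref{eq:block}), let $\eta=1/(4N^3)$. For each line $v$ of group $i$ take $x_v\in[0,\eta]^{O_t}$ and set
\begin{align*}
y_v=x_v-\bar x_v\one_{O_t}-\eta\one_{O_t\setminus S_{t-1}},\qquad\text{where }\bar x_v=x_v(S_{t-1})/k.
\end{align*}
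For the other lines of $D_t$ set $y_v=0$. For $v$ in the group, $y_v(S_{t-1})=0$, and the coordinates of $y_v$ are at least $-\bar x_v$ on $S_{t-1}$ and at most $-\bar x_v$ elsewhere. So $y_v$ is admissible. At most $N^2$ entries are translated, each by at most $2\eta$. When the group is regular, the left side of (\ref{eq:cost}) is thus at most $2\eta BN^2+2\eta^2N^2\le1$.

For $v$ in group $i$, every entry of the line $v$ that occurs in $L^{(i)}$ is a coordinate of $g_v$. Since the forms are balanced, the term $\bar x_v\one_{O_t}$ has no effect on them. The translation therefore changes $L^{(i)}(A)$ by $\Lambda x+b$, where $x=(x_v)$, the integer matrix $\Lambda$ has rank $d_i$, and neither $\Lambda$ nor $b$ depends on $x$. By Lemma~\ref{lem:shift}, for every $x$ the left side of (\ref{eq:block}) is at most
\begin{align*}
e\,\pr\left(L^{(i)}(A)-\Lambda x-b\in Q\,\big|\,\cG_t\right).
\end{align*}
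Average this over a uniformly distributed $x$. By Lemma~\ref{lem:density}, $\Lambda x$ has density at most $\eta^{-d_i}$. So the average is at most $e(4N^3)^{d_i}\vol(Q)\le N^{4d_i}\vol(Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $N\ge11$ be an integer with $k,B\le N$, and put $T_*=N^{400}$ and $\epsilon=N^{-304}$. Suppose that $T_{\LAS}\ge T_*$, that $\cR_{T_*}$ holds, and that $|P_{T_*-1}|\le N$. By (\ref{eq:total}), at most $2N^{307}$ of the steps $2,\ldots,T_*-1$ are not $\epsilon$-slow. Since $(2N^{307}+1)N^{91}<T_*-2$, some $N^{91}$ consecutive steps among them are $\epsilon$-slow. By Lemma~\ref{lem:window} and Proposition~\ref{prop:nobad}, this has probability at most $N^{-\log_2N}$. Hence
\begin{align}\label{eq:final}
\pr(T_{\LAS}\ge N^{400})\le N^{-\log_2N}+\pr(\cR_{T_*}^c)+\pr\left(\cR_{T_*},\ |P_{T_*-1}|>N\right).
\end{align}
Let $M\ge k^{20}$ be a large integer. We choose $N$, $B$ and $\mu$ according to the size of $n$.

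\medskip\noindent\emph{Case 1: $n\ge2kM^{800}$.}
Take $N=M$ and $B=N^{1/8}$. Then $n\ge2kT_*^2$, and we define $p,\beta,\mu$ by (\ref{eq:mu}) with $T=T_*$. Regularity of a line arriving at time $t\le T_*$ consists of at most $2kT_*$ conditions of the form $|\langle a,z_v\rangle|\le B$, where $a$ is $\cF_{t-1}$-measurable and $\|a\|_2\le1$. Apply Lemma~\ref{lem:mgf} to $\pm Ba$. On $\cA_{t-1}$, the conditional probability that a given candidate has score at least $\beta\sqrt k$ and violates a given condition is at most $8pe^{-B^2/2}$. Summing over times, candidates and conditions, and using (\ref{eq:tau}), Lemma~\ref{lem:A} and $np=kT_*^2$, we obtain
\begin{align*}
\pr(\cR_{T_*}^c)\le T_*e^{-kT_*/16}+16k^2T_*^4e^{-N^{1/4}/2}.
\end{align*}
Proposition~\ref{prop:pool} bounds the last term of (\ref{eq:final}) by $2e^{-N^{9/10}/192}$.

\medskip\noindent\emph{Case 2: $n<2kM^{800}$.}
Take $N=B=M^{801}$ and $\mu=0$. Then $N\ge2n$, so the last term of (\ref{eq:final}) vanishes. If all entries of $\bC$ are at most $\sqrt N$ in absolute value, then (\ref{eq:regular}) always holds. So $\pr(\cR_{T_*}^c)\le N^2e^{-N/2}$.

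\medskip
In both cases, with $K_0=400\cdot801$, we conclude that
\begin{align*}
\pr\left(T_{\LAS}\ge M^{K_0}\right)\le2M^{-\log_2M}.
\end{align*}
Given $T\ge k^K$, take $M=\lfloor T^{1/K_0}\rfloor$. Since $k\ge2$, a sufficiently large absolute constant $K$ ensures that $M$ is large and at least $k^{20}$. This proves (\ref{eq:time}).

For (\ref{eq:value}), apply Theorem~\ref{thm:path} with $\lceil T\rceil$ in place of $T$. On the event $T_{\LAS}\le T$ it covers the output of the algorithm. Since $0\le\sqrt{2\log n}-\sqrt{2\log(n/k)}\le\sqrt{2\log k}$, the total error is at most
\begin{align*}
7\sqrt{\frac{\log\lceil T\rceil}{k}}+\sqrt{\frac{2\log k}{k}}\le9\sqrt{\frac{\log T}{k}}.
\end{align*}
This completes the proof. \qed

\section{Conclusions and Open Questions}\label{sec:open}

For all growing $k=n^{o(1)}$, the values reached by $\LAS$, by $\IGP$ and by exhaustive search are now known to be in the ratio $1:4/3:\sqrt2$. Polynomially many restarts do not change the first of these numbers. Our results do not address whether some other polynomial time algorithm can exceed $4/3$.

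The output of $\LAS$ for $k=n^a$, with $a\in(0,1)$ fixed, remains undetermined. Theorem~\ref{thm:main} locates it only up to a relative error $O(\sqrt a)$. Theorem~\ref{thm:path} shows that the value is $(1+o(1))\sqrt{2\log(n/k)/k}$ during the first $n^{o(1)}$ steps, but the algorithm may run longer, and we do not know whether the later steps change the leading constant.

It would also be interesting to find the true growth rate of $T_{\LAS}$ in $k$, for which we have no matching lower bound, and to decide whether the error $O(\sqrt{\log k/k})$ can be reduced to $O(1/\sqrt k)$. Finally, the encoding in Section~\ref{sec:slow} may be useful for other local search algorithms that always choose the best move, such as the analogue of $\LAS$ for tensors.

\end{document}
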